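\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\UF}{\ensuremath{\mathrm{UF}_1^{=}}}
\newcommand{\UFT}{\ensuremath{\mathrm{UF}_1^{\#}}}
\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\Ct}{\ensuremath{\mathrm{FOC}^2}}
\newcommand{\NEXP}{\ensuremath{\mathrm{NEXPTIME}}}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\diff}{\mathit{diff}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\renewcommand{\phi}{\varphi}

\title{Complexity and Maximality of the Uniform One-Dimensional Fragment with Tuple Counting}
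\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The uniform one-dimensional fragment \UF{} extends two-variable logic to relations of all arities, but it is known to become undecidable when counting quantifiers are added. We show that counting is possible after all, provided that a quantifier block counts the tuples it binds. The resulting logic \UFT{} contains both \UF{} and two-variable logic with counting, \Ct{}, and it has the same expressive power as \Ct{} over vocabularies of arity two. We prove that its satisfiability and finite satisfiability problems are \NEXP-complete, with numbers written in binary and no bound on arities. This answers Kuusisto's question about extending \Ct{} to higher arities. The spectra of \UFT{} are semilinear and its data complexity is NP. We also show that the logic is maximal in two senses. Every other way of placing counting quantifiers in a block is undecidable. Moreover, any first-order definable, domain-independent generalized quantifier, applied uniformly, either adds no expressive power over finite structures or makes both satisfiability problems undecidable.
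\end{abstract}

\section{Introduction}

First-order logic with two variables, \FOt{}, is one of the basic decidable fragments. Its decision problem was solved by Scott \cite{Sco62} and, with equality, by Mortimer \cite{Mor75}, and it is \NEXP-complete \cite{Lew80,GKV97}. Decidability survives the addition of counting quantifiers \cite{GOR97,PST97}, although the finite model property does not. Pratt-Hartmann \cite{PH05} showed that satisfiability and finite satisfiability for the resulting logic \Ct{} are still \NEXP-complete, even with numbers in binary. Counting is what allows \Ct{} to express the number restrictions of description logics and the cardinality constraints of data models. Its weakness is that it can say very little about \emph{relations of arity greater than two}.

Hella and Kuusisto \cite{HK14} proposed the \emph{uniform one-dimensional fragment} as a counterpart of \FOt{} for all arities. Its quantifiers come in blocks that leave at most one variable free, and within one block all relational atoms with several variables must use the same set of variables. Kiero\'nski and Kuusisto \cite{KK14} proved that the version with unrestricted equality, \UF{}, is \NEXP-complete. They also proved that \UF{} is incomparable with \Ct{}, and that admitting counting quantifiers in its blocks makes it undecidable. The passage to higher arities thus seemed to fail as soon as counting was involved. Kuusisto \cite{Kuu16} posed the problem of finding natural decidable extensions of \Ct{} to higher arities, and suggested looking for more limited ways of counting in the uniform fragment.

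Two earlier lines of work come close to this problem. Pratt-Hartmann \cite{PH21} combined \Ct{} with the fluted fragment with counting. There the arguments of higher-arity atoms must follow the order of quantification, and the complexity is non-elementary. The description logic $\mathcal{DLR}$ \cite{CGL98} and the polyadic modal logics of \cite{IK21} have number restrictions that count \emph{tuples}. These logics are guarded and do not contain \FOt{}. They are handled by representing tuples as new elements, and by copying or unravelling a model when two new elements stand for the same tuple. That method is not available in a logic which can bound the size of the domain and constrain every tuple over it.

In this article we show that tuple counting can be combined with the whole of \UF{}. Our logic \UFT{} has blocks such as $\exists^{\geq 2}(y,z)\,R(x,y,z)$, which counts pairs. The undecidability proof in \cite{KK14} relies instead on blocks such as $\exists^{\geq 2}y\,\exists z\,R(x,y,z)$, which counts the first components of pairs. We prove that \emph{satisfiability and finite satisfiability for \UFT{} are \NEXP-complete}, with binary numbers and unbounded arities (Theorem~\ref{t:main}). The complexity theorems of \cite{KK14} and \cite{PH05} are special cases. The proof also shows that data complexity is in NP and that spectra are semilinear, which extends results known for \Ct{} \cite{PH09,KT15}. Over vocabularies of arity two, \UFT{} has exactly the expressive power of \Ct{}.

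We then show that this solution cannot be improved, in two precise senses. First, we classify all ways of placing counting quantifiers in the blocks of \UF{}. The logic is decidable exactly when each counting quantifier binds its entire block (Theorem~\ref{t:shapes}). Second, we consider arbitrary domain-independent generalized quantifiers in the sense of Lindstr\"om \cite{Lin66}. We prove that \emph{every such quantifier that is first-order definable is either redundant over finite structures or causes undecidability} (Theorem~\ref{t:max}). Quantifiers that depend on the domain, such as the alternating blocks of \cite{FK25}, are outside the scope of this second result.

Our upper bound builds on several known ideas. Kings and the circular choice of witnesses come from \cite{GKV97}, and live parts come from \cite{KK14}. Colourings, stars and linear systems over $\N\cup\{\aleph_0\}$ are Pratt-Hartmann's tools for \Ct{} \cite{PH05,PH10}, and sparse solutions are due to Eisenbrand and Shmonin \cite{ES06}. The main new task is to turn a solution of a linear system into a hypergraph in which no set is used twice. This must be done without enlarging the domain and with only exponentially many kings.

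\section{Preliminaries}

Vocabularies are finite and relational, and all symbols have positive arity. The domain of a structure $\str A$ is denoted by $A$. We write $[i,j]$ for $\{i,\ldots,j\}$, and $\diff(\bar u)$ for the formula saying that the entries of $\bar u$ are pairwise distinct.

For a finite set $V$ of variables, a \emph{$V$-atom} is an atomic formula, other than an equality, whose set of variables is exactly $V$. The \emph{formulas} and \emph{matrices} of \UFT{} are defined by simultaneous induction. Every formula has at most one free variable.
\begin{enumerate}
\item An atom with a single variable is a formula. So is a Boolean combination of formulas, if it has at most one free variable.
\item A matrix is a Boolean combination of formulas, equalities and $V$-atoms, for one set $V$. We regard $V$ as part of the matrix and call its members the \emph{live} variables.
\item Let $\psi$ be a matrix, $\bar y$ a nonempty tuple of distinct variables, and $m\geq1$. If at most one variable outside $\bar y$ is free or live in $\psi$, then the \emph{block} $\exists^{\geq m}\bar y\,\psi$ is a formula.
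\end{enumerate}
The block says that at least $m$ tuples of values for $\bar y$ satisfy $\psi$. The number $m$ is written in binary, and $\forall$, $\exists^{\leq m}$ and $\exists^{=m}$ are defined as usual. Neither the bound variables nor the free variable need be live. The sentences of \UF{} are those in which always $m=1$, and the sentences of \Ct{} are those with two variables. Since \UFT{} translates into first-order logic, we consider only finite and countably infinite structures.

The \emph{$1$-type} of an element $a$ specifies the truth values of the facts $R(a,\ldots,a)$. The set of all $1$-types is denoted by $\boldsymbol\alpha$. Fix numbers $n\geq2$, $M\geq1$ and $N\geq M+n$, where $n$ bounds all arities. A \emph{cell} is a set $B\subseteq A$ with $2\leq|B|\leq n$. Once $B$ is enumerated, its \emph{table} specifies the truth values of the facts whose set of entries is exactly $B$. Its \emph{cell type} consists of its table and the $1$-types of its elements. A structure is defined by choosing, independently, a $1$-type for each element and a table for each cell. The \emph{census} of a structure gives the number of realizations of each $1$-type, truncated at $N$.

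Let $\psi(x,\bar y)$ be a quantifier-free matrix with $|\bar y|<n$. The \emph{live part} of an assignment $(a,\bar b)$ is the set of values of the live variables. For $B\subseteq A$, the \emph{weight} $w(a,B)$ is the number of tuples $\bar b$ such that $\str A\models\psi[a,\bar b]$ and $(a,\bar b)$ has live part $B$, truncated at $M$. For $m\leq M$, the block $\exists^{\geq m}\bar y\,\psi$ holds at $a$ iff $\sum_B w(a,B)\geq m$.

\begin{observation}\label{o:weights}
(i) For a cell $B$, the weight $w(a,B)$ is determined by the census, the cell type of $B$, and either the position of $a$ in $B$ or, if $a\notin B$, the $1$-type of $a$.
(ii) The number $\min\bigl(M,\sum_{|B|\leq1}w(a,B)\bigr)$ is determined by the census and the $1$-type of $a$.
Both numbers can be computed from these data in time exponential in $n$, $\log N$, $|\psi|$ and the size of the vocabulary.
\end{observation}

\begin{proof}
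Sort the relevant tuples $\bar b$ into classes. A class records the $1$-types of the entries, the equalities among them, and which entries are equal to $a$ or, in case (i), to given elements of $B$. The $V$-atoms depend only on the table of the live part, or on a $1$-type if the live part is a singleton. So the truth value of $\psi$ is constant on each class and can be read from the data. The size of a class is a product of factors $c-j$, where $c$ is the number of realizations of some $1$-type and $j<n$ is known. Each factor is either given by the census or is at least $N-n\geq M$. Hence the size is known up to truncation at $M$.
\end{proof}

\section{Complexity of \UFT{}}\label{s:complexity}

A sentence is in \emph{normal form} if it has the shape
\begin{equation}\label{e:nf}
\phi=\forall x\,\theta(x)\ \wedge\bigwedge_{1\leq i\leq s}\forall x\,\bigl(P_i(x)\leftrightarrow\exists^{\geq m_i}\bar y_i\,\psi_i(x,\bar y_i)\bigr),
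\end{equation}
where $s\geq1$, the $P_i$ are unary symbols, and $\theta$ and the matrices $\psi_i$ are quantifier-free.

\begin{proposition}\label{p:nf}
From a \UFT-sentence one can compute in polynomial time a sentence in normal form whose models are, up to additional unary predicates, exactly the models of the given sentence.
\end{proposition}

\begin{proof}
Repeatedly replace an innermost block by a fresh unary atom and add the equivalence that defines this atom. A block without free variables is treated as having a dummy free variable, for which any variable of the enclosing block can be used. At the top level we use $x$.
\end{proof}

Fix $\phi$ as in (\ref{e:nf}). Let $n\geq 2$ be least such that $n$ bounds all arities and all the numbers $|\bar y_i|+1$. Put
\[
M=m_1+\cdots+m_s,\qquad N=3n^2(nM+2).
\]
We call a quantity \emph{exponential} if it is at most $2^{p(|\phi|)}$ for a fixed polynomial $p$. Let $w_i$ be the weight function of $\psi_i$. An index $i$ is \emph{lower} for an element, and for its $1$-type, if the element satisfies $P_i$. Otherwise $i$ is \emph{upper} for it. Thus $\phi$ says that every element $a$ satisfies $\theta$, and that $\sum_Bw_i(a,B)$ is at least $m_i$ for lower $i$ and less than $m_i$ for upper $i$.

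Let $\str A\models\phi$. We first describe $\str A$ by a small substructure and a solution of a linear system. We then show that every such description comes from a model.

\step{The court}
A cell $B$ is \emph{remote} for $(a,i)$ if $a\notin B$ and $w_i(a,B)>0$. This can happen when $x$ is not live in $\psi_i$. Our first aim is to confine the remote cells that matter to a small set.

For an index $i$ and a $1$-type $\alpha$, let $\mathcal R$ be the family of cells that are remote for $(a,i)$ for some $a$ of type $\alpha$. By Observation~\ref{o:weights}, a member of $\mathcal R$ is remote for every element of type $\alpha$ that it does not contain. Select $M$ members of $\mathcal R$. Then, for each element $c$ of these cells, select $M$ members of $\mathcal R$ that do not contain $c$. Whenever fewer than $M$ cells are available, select all of them.

Let $K_0$ be the union of the cells selected for all $i$ and $\alpha$. Let $K$ consist of $K_0$ and all elements whose $1$-type has fewer than $N$ realizations outside $K_0$. The elements of $K$ are \emph{kings} and the others are \emph{commoners}. The number of kings is at most
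\[
\kappa=|\boldsymbol\alpha|\bigl(sn(M+nM^2)+N\bigr),
\]
which is exponential.

\begin{claim}\label{c:remote}
For all $a$ and $i$, either all the cells remote for $(a,i)$ lie in $K$, or at least $M$ of them do. If $i$ is upper for $a$, then all of them do.
\end{claim}

\begin{proof}
Consider the family $\mathcal R$ for $i$ and the $1$-type of $a$. If the first selection exhausts it, we are done. Otherwise either the first $M$ cells all avoid $a$, or a second selection was made for $c=a$. This proves the first assertion. If $i$ is upper for $a$, then fewer than $m_i\leq M$ cells are remote for $(a,i)$.
\end{proof}

\step{Frames}
A \emph{frame} consists of a finite structure $\str K$, whose elements we call kings, and a set of $1$-types, which we call \emph{common}. One of the two parts may be empty, and all $1$-types occurring in either part must entail $\theta$. A structure \emph{fits} the frame if it contains $\str K$ as an induced substructure, its other elements (the commoners) have common $1$-types, and each common $1$-type is realized by at least $N$ commoners. All structures that fit a frame have the same census. Our model $\str A$ fits the frame formed by its restriction to $K$ and the $1$-types realized outside $K$.

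In a structure that fits a frame, a cell is \emph{open} if it contains a commoner. The weight that does not come from open cells is recorded by
\[
\base_i(a)=\min\Bigl(M,\ \sum\{w_i(a,B): |B|\leq1\text{ or }B\subseteq K\}\Bigr).
\]
By Observation~\ref{o:weights}, this number can be computed from the frame and $a$ if $a$ is a king. If $a$ is a commoner, it can be computed from the frame and the $1$-type of $a$. A vector $u\in\N^s$ is \emph{correct} for a king, a commoner or a common $1$-type $a$ if
\[
\base_i(a)+u_i<m_i\ \text{ for upper }i,\qquad
u_i=\max\bigl(0,m_i-\base_i(a)\bigr)\ \text{ for lower }i.
\]
The coordinates of a correct vector add up to at most $M$.

\step{Marks}
In $\str A$ we attach to every open cell $B$ and every $a\in B$ a \emph{mark} $u(a,B)\in[0,M]^s$. If $i$ is upper for $a$, we put $u_i(a,B)=w_i(a,B)$. If $i$ is lower for $a$, we choose numbers $u_i(a,B)\leq w_i(a,B)$ whose sum over $B$ is $\max(0,m_i-\base_i(a))$. This is possible by Claim~\ref{c:remote}: either $\base_i(a)=M$, or the open cells containing $a$ supply all the weight that $\base_i(a)$ omits. The sum of the marks of $a$ is correct for $a$. In particular, each element has a nonzero mark in at most $M$ cells.

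A commoner $a$ of an open cell $B$ is \emph{active} in $B$ if
\begin{enumerate}\itemsep0pt
\item[(a)] its mark in $B$ is nonzero, or
\item[(b)] some king of $B$ has a nonzero mark in $B$, or
\item[(c)] $a$ is the only commoner of $B$.
\end{enumerate}
Otherwise $a$ is \emph{passive} in $B$. An open cell is \emph{tight} if all its commoners are active, as they are in cases (b) and (c).

\step{Colours}
Join two commoners if they are both active in some cell. This graph has degree at most $d=nM(|K|+1)$. We can therefore colour the commoners with $d^2+1$ colours so that distinct commoners at distance at most two get different colours. The \emph{address} of a tight cell is the set of its kings together with the colours of its commoners. A commoner and its neighbours have pairwise different colours, so different tight cells containing the same commoner have different addresses.

\step{The linear system}
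The following notions depend only on a frame, which also fixes the number of colours.

A \emph{marked type} is a cell type with a mark in $[0,M]^s$ at each position, in which each position also carries a king or a colour. A king must have the $1$-type of its position and may be used only once. A position with a colour is called \emph{common} and must have a common $1$-type. At least one position must be common. Active and passive positions, tightness and addresses are defined as for cells. A marked type is \emph{legal} if it meets the following conditions.
\begin{enumerate}\itemsep0pt
\item[(L1)] At each position, coordinate $i$ of the mark equals the weight $w_i$ of the cell for the element in that position if $i$ is upper for it. If $i$ is lower, the coordinate is at most this weight.
\item[(L2)] A cell of this type is not remote for any $(a,i)$ with $i$ upper for $a$.
\item[(L3)] The active positions have pairwise different colours.
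\end{enumerate}
Conditions (L1) and (L2) refer to structures that fit the frame. By Observation~\ref{o:weights} they do not depend on the choice of such a structure. A legal marked type is \emph{silent} if it has no active position, in which case all its marks are zero. The frame is \emph{completable} if the following holds: for every $K'\subseteq K$ and every list of $c\geq2$ common $1$-types with $|K'|+c\leq n$, there is a silent type whose set of kings is $K'$ and whose common positions have the listed $1$-types.

A \emph{port} consists of a common $1$-type, a colour, a mark and possibly an address. A port without an address must have a nonzero mark. Each active position of a marked type has a port, which includes the address exactly when the type is tight. A \emph{star} consists of a common $1$-type $\alpha$, a colour $\gamma$, and a finite multiset of ports with this $1$-type and colour, such that the following hold.
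\begin{enumerate}\itemsep0pt
\item[(S1)] The sum of the marks is correct for $\alpha$.
\item[(S2)] No address occurs twice.
\item[(S3)] The address $K'\cup\{\gamma\}$ occurs for every $K'\subseteq K$ with $1\leq|K'|<n$.
\end{enumerate}

There are finitely many stars and marked types. We introduce an unknown $X_\sigma$ for each star $\sigma$, and an unknown $Y_\tau$ for each legal marked type $\tau$ that is not silent. The unknowns range over $\N\cup\{\aleph_0\}$, with $0\cdot\aleph_0=0$. Let $\sigma(p)$ and $\tau(p)$ be the numbers of occurrences of the port $p$ in $\sigma$ and $\tau$. Let $u(c,\tau)$ be the mark of the king $c$ in $\tau$, or zero if $c$ does not occur in $\tau$. The \emph{system} of the frame is
\begin{align}
&\textstyle\sum_\sigma\sigma(p)X_\sigma=\sum_\tau\tau(p)Y_\tau&&\text{for each port }p,\label{e:ports}\\
&\textstyle\sum_\tau u(c,\tau)Y_\tau\text{ is correct for }c&&\text{for each king }c,\label{e:kings}\\
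&\textstyle\sum_{\sigma\text{ of $1$-type }\alpha}X_\sigma\geq N&&\text{for each common }\alpha.\label{e:large}
\end{align}

\begin{claim}\label{c:forward}
The frame of $\str A$ is completable. Its system has a solution in which $X_\sigma$ counts the commoners of $\str A$ with star $\sigma$.
\end{claim}

\begin{proof}
Enumerate each open cell of $\str A$ in some way. Its marked type is legal, by the choice of marks, Claim~\ref{c:remote} and the choice of colours. For a commoner $a$, the ports of $a$ in the cells where it is active form a star. Let $Y_\tau$ count the open cells of marked type $\tau$. Both sides of (\ref{e:ports}) then count the pairs $(a,B)$ such that $a$ is active in $B$ with port $p$. Conditions (\ref{e:kings}) and (\ref{e:large}) hold by construction.

Now take $K'$ and a list of $c\geq2$ common $1$-types with $|K'|+c\leq n$. Choose disjoint sets $U_1,\ldots,U_c$ of commoners of the listed types, each of size $nM+1$. There are at least $(nM+1)^2$ cells $K'\cup\{a_1,\ldots,a_c\}$ with $a_j\in U_j$. They involve at most $n(nM+1)$ elements, so at most $nM(nM+1)$ of them carry a nonzero mark. Any of the remaining cells has a silent type.
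\end{proof}

For the converse, take any completable frame and any solution of its system. We build a model $\str A'$ of $\phi$.

\step{Universe}
The structure $\str A'$ consists of $\str K$ and, for each star $\sigma$, of $X_\sigma$ commoners with the $1$-type, colour and ports of $\sigma$. For each $\tau$ we also take $Y_\tau$ copies of $\tau$, which we call \emph{edges}. We shall fill the positions of each edge with elements, so that it becomes a cell. The positions that carry kings are filled with those kings.

\step{Active positions}
By (\ref{e:ports}), for each port $p$ there is a bijection between the occurrences of $p$ at commoners and the active positions of edges that have port $p$. Fix such bijections arbitrarily and use them to fill the active positions. By (L3), no edge receives an element twice.

The tight edges are now completely filled. Two of them cannot have the same set of elements, since they would have the same address and share a commoner, contrary to (S2). By (S3) and (L3), every cell with exactly one commoner is the set of elements of a tight edge.

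\step{Passive positions}
Fix a set $K'$ of fewer than $n$ kings and a commoner $a$. Among the edges whose set of kings is $K'$, the element $a$ is active in at most $nM+1$. Indeed, reason (a) applies to at most $M$ of them by (S1), reason (b) to at most $(n-1)M$ by (\ref{e:kings}), and reason (c) to at most one by (S2).

Using (\ref{e:large}), choose for each common $1$-type three disjoint \emph{pools} of $N/3$ commoners of that type. Give their elements the \emph{levels} $0$, $1$ and $2$, respectively. All other commoners get level $0$.

We treat the non-tight edges one at a time, in a sequence of length at most $\omega$. For such an edge $e$, choose one of its active elements as its \emph{owner}, and let $\ell$ be the owner's level. Fill the passive positions of $e$ with distinct commoners of the required $1$-types from the pools of level $\ell+1\bmod3$. The colours of these positions are ignored. In making this choice, avoid all elements currently placed in any edge that has the same kings as $e$ and an active element in common with $e$, including $e$ itself. At most $n^2(nM+1)$ elements are excluded, and each pool has $n^2(nM+2)$ elements, so the choice is possible.

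\begin{claim}\label{c:conflict}
Different edges have different sets of elements.
\end{claim}

\begin{proof}
Suppose that $e\neq e'$ have the same set of elements, and hence the same kings. They are not both tight. We may assume that $e$ is not tight and that $e'$ was completely filled before $e$ was treated. If some element is active in both, then the passive elements of $e$ were chosen outside $e'$, a contradiction.

So no element is active in both. The owner $a$ of $e$ is then passive in $e'$. Hence $e'$ also has an owner $a'$, and $a'$ is passive in $e$. The level of each of $a,a'$ therefore exceeds that of the other by one modulo $3$, which is impossible.
\end{proof}

\step{Completion}
The set of elements of each edge receives the table of that edge. Claim~\ref{c:conflict} shows that no conflict arises. Every remaining open cell has at least two commoners. Since the frame is completable, we can give it the table of a silent type with the same kings and $1$-types.

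\begin{claim}
$\str A'\models\phi$.
\end{claim}

\begin{proof}
By (\ref{e:large}), $\str A'$ fits the frame, so all its elements satisfy $\theta$. Every open cell has been given a legal marked type. For $a\in A'$, let $u$ be the sum of the marks of $a$ in the open cells that contain it. Passive positions and silent types have zero marks. Hence $u$ is correct for $a$, by (S1) if $a$ is a commoner and by (\ref{e:kings}) if $a$ is a king.

If $i$ is lower for $a$, then (L1) gives $\sum_Bw_i(a,B)\geq\base_i(a)+u_i\geq m_i$. If $i$ is upper for $a$, then $\base_i(a)<M$, so no truncation occurs in $\base_i(a)$. By (L2) no open cell is remote for $(a,i)$, and (L1) gives $\sum_Bw_i(a,B)=\base_i(a)+u_i<m_i$.
\end{proof}

The number of colours depends on the number of kings, but the pool size does not. This is why passive elements are chosen to avoid only edges with the same kings. If $N$ had to exceed $|K|$, each enlargement of $K$ could force another, and the exponential bound would be lost.

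The two constructions together give the following characterization.

\begin{theorem}\label{t:char}
Let $n_\alpha\in\N\cup\{\aleph_0\}$ for $\alpha\in\boldsymbol\alpha$. The sentence $\phi$ has a model with exactly $n_\alpha$ elements of each $1$-type $\alpha$ iff there are a completable frame with at most $\kappa$ kings and a solution of its system such that each $n_\alpha$ equals the number of kings of type $\alpha$ plus $\sum_{\sigma\text{ of $1$-type }\alpha}X_\sigma$.
\end{theorem}

The system has too many unknowns to be written down in exponential time. The next lemma removes most of them. It is the argument of \cite{ES06}, extended to infinite values.

\begin{lemma}\label{l:sparse}
Consider $D\geq2$ linear forms in finitely many unknowns, with coefficients in $[0,M]$. Every assignment with values in $\N\cup\{\aleph_0\}$ can be replaced by one that gives each form the same value and has $O(D\log(DM))$ nonzero entries. If the old assignment is finite, so is the new one.
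\end{lemma}

\begin{proof}
For each form with infinite value, keep one infinite unknown that has a positive coefficient in it. Set the other infinite unknowns to zero. Now consider the forms restricted to the finite unknowns. Among the assignments in $\N$ that preserve their values, choose one with the least number $t$ of nonzero entries.

If $2^t>(tM+1)^D$, then two different sets of nonzero unknowns have the same sum of coefficient vectors. Removing their intersection gives disjoint such sets $I$ and $J$, say with $I\neq\emptyset$. Subtract the least value in $I$ from every unknown in $I$, and add it to every unknown in $J$. This preserves the forms and decreases $t$, a contradiction. So $2^t\leq(tM+1)^D$, which gives the bound.
\end{proof}

\begin{theorem}\label{t:main}
The satisfiability and finite satisfiability problems for \UFT{} are \NEXP-complete. Every finitely satisfiable sentence has a model of at most doubly exponential size.
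\end{theorem}

\begin{proof}
Hardness is inherited from \FOt{} \cite{Lew80,GKV97}. For the upper bound we put the input into normal form and use Theorem~\ref{t:char}.

A frame with at most $\kappa$ kings has an exponential description. The numbers of colours, marks, addresses and ports are exponential. A marked type has an exponential description, since a table involves at most $|\phi|n^n$ facts. So does a star, which has at most $M$ ports without an address and at most one port with each address. Whether a given object is a legal marked type or a star can be checked in exponential time, by Observation~\ref{o:weights}.

The system constrains the values of exponentially many linear forms: the two sides of (\ref{e:ports}), the coordinates in (\ref{e:kings}), and the sums in (\ref{e:large}). Their coefficients lie in $[0,M]$. By Lemma~\ref{l:sparse}, a solvable system has a solution with exponentially many nonzero unknowns.

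The algorithm guesses a frame and the exponentially many silent types that show it to be completable. It guesses the stars and marked types whose unknowns may be nonzero, and which of these unknowns are infinite. For finite satisfiability, none may be infinite. Constraints that involve a form with infinite value are checked directly. The others form a system of linear inequalities over $\N$ of exponential size. A solvable system of this kind has a solution whose binary length is polynomial in the size of the system \cite{Pap81}, and the algorithm guesses and checks one. Its entries are at most doubly exponential, which gives the bound on finite models.
\end{proof}

\begin{corollary}
Given a \UFT-sentence $\phi$ and a finite set $\Delta$ of ground literals over its vocabulary, the satisfiability and finite satisfiability of $\phi\wedge\bigwedge\Delta$ can be decided in \NEXP{}. For fixed $\phi$, both problems are in NP, and for some $\phi$ they are NP-complete.
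\end{corollary}

\begin{proof}
Add the elements named in $\Delta$ to $K_0$. The algorithm guesses the interpretation of the constants in $\str K$ and checks $\Delta$ there. Its running time is at most $(|\Delta|+2)^{p(|\phi|)}$ for a polynomial $p$. For hardness, let $\Delta$ list the edges of a graph, and let $\phi$ say that three unary predicates form a proper colouring.
\end{proof}

\section{Expressivity}

The logics \UF{} and \Ct{} are incomparable \cite{KK14}, so \UFT{} strictly contains both. Over vocabularies of arity two, \UF{} lies strictly between \FOt{} and \Ct{} \cite{KK14}. Tuple counting closes this gap exactly.

\begin{theorem}
Over vocabularies of arity at most two, \UFT{} and \Ct{} have the same expressive power.
\end{theorem}

\begin{proof}
By induction, with translated subformulas treated as unary predicates, it suffices to translate a block $\exists^{\geq M}\bar y\,\psi(x,\bar y)$ with $\psi$ quantifier-free. We may assume that at most two variables are live, so only cells of size two have nonzero weight.

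For a cell type $\tau$ of size two, let $p_\tau(a)$ be the number of $b\neq a$ such that $(a,b)$ has type $\tau$. Let $q_\tau(a)$ be the number of ordered pairs of type $\tau$ that avoid $a$. By Observation~\ref{o:weights}, the truth of the block at $a$ is determined by the census, the $1$-type of $a$, and the numbers $p_\tau(a)$ and $q_\tau(a)$ truncated at $2M$. All of these except $q_\tau(a)$ are clearly definable in \Ct{}.

We have $q_\tau(a)=\sum_{b\neq a}r(a,b)$, where $r(a,b)$ is $p_\tau(b)-1$ if $(b,a)$ has type $\tau$, and $p_\tau(b)$ otherwise. For each $j$, the condition $r(x,y)\geq j$ is definable in \Ct{}. The truncated value of $q_\tau(a)$ is determined by the numbers of $b\neq a$ with $r(a,b)\geq j$, for $j\in[1,2M]$, each truncated at $2M$. So it is definable as well.
\end{proof}

In higher arities there is still a strong limit on what \UFT{} can say about cardinalities. A subset of $\N^k$ is \emph{semilinear} iff it is definable in Presburger arithmetic \cite{GS66}. For \Ct{}, the semilinearity below is due to Kopczy\'nski and Tan \cite{KT15}.

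\begin{theorem}
Let $\phi$ be a \UFT-sentence and let $U_1,\ldots,U_k$ be unary symbols. The set of vectors $(|A|,|U_1^{\str A}|,\ldots,|U_k^{\str A}|)$, for finite $\str A\models\phi$, is effectively semilinear. Finite satisfiability remains in \NEXP{} if the input also contains linear inequalities between these cardinalities.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:nf} and Theorem~\ref{t:char}, the set is a finite union, over frames, of affine images of the solution sets of linear systems over $\N$. Lemma~\ref{l:sparse} preserves the sums in (\ref{e:large}), so the extra inequalities can be added in the last step of the algorithm.
\end{proof}

We next ask which other quantifiers are already definable in \UFT{}. Here a \emph{$k$-ary relation} is a set of $k$-tuples, and its \emph{field} is the set of their entries. A \emph{domain-independent quantifier} of width $k$, or simply a \emph{quantifier}, is a class $Q$ of $k$-ary relations that is closed under isomorphism. It is \emph{first-order definable} if some first-order sentence, evaluated over the field, defines membership in $Q$ for nonempty relations.

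The logic $\UFT(Q)$ extends \UFT{} by blocks $Q\bar y\,\psi$. Here $|\bar y|=k$, the matrix $\psi$ has all variables of $\bar y$ live, and at most one variable remains free. The requirement that bound variables be live is also made in \cite{FK25}. The block holds at $a$ iff $\{\bar b:\str A\models\psi[a,\bar b]\}$ belongs to $Q$.

For a relation $G$ and a set $B$, let $G_B$ consist of the tuples of $G$ whose set of entries is exactly $B$. The nonempty relations $G_B$ are the \emph{pieces} of $G$. Let $G^\circ$ be the union of copies of the pieces, one for each piece, with pairwise disjoint fields. We call $Q$ \emph{separable} if
\[
G\in Q\iff G^\circ\in Q\qquad\text{for every finite }G.
\]
For example, the classes of symmetric relations and of relations with at least $m$ tuples are separable. The classes of functional relations, of transitive relations and of graphs with a triangle are not.

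\begin{proposition}\label{p:separable}
If $Q$ is separable and first-order definable, then every formula of $\UFT(Q)$ is equivalent over finite structures to a formula of \UFT{}.
\end{proposition}

\begin{proof}
There are finitely many isomorphism types $\gamma$ of pieces. Let $\nu_\gamma(G)$ be the number of pieces of $G$ of type $\gamma$. Let $q\geq1$ bound the quantifier rank of a sentence defining $Q$. By the Ehrenfeucht--Fra\"iss\'e game on disjoint unions, whether $G^\circ\in Q$ depends only on the numbers $\min(q,\nu_\gamma(G))$. By separability, the same is true of $G\in Q$ for finite $G$.

It remains to express $\nu_\gamma\geq j$ for the relation defined by $\psi(x,\bar y)$. Represent $\gamma$ as a set of surjections $\pi\colon[1,k]\to[1,r]$. Take fresh variables $\bar u=(u_1,\ldots,u_r)$, write $\bar u_\pi=(u_{\pi(1)},\ldots,u_{\pi(k)})$, and put
\[
\delta_\gamma(x,\bar u)=\diff(\bar u)\wedge\bigwedge_{\pi\in\gamma}\psi(x,\bar u_\pi)\wedge\bigwedge_{\pi\notin\gamma}\neg\psi(x,\bar u_\pi),
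\]
where $\pi$ ranges over the surjections. All of $\bar y$ is live and each $\pi$ is onto, so all the copies of $\psi$ have the same live variables. Thus $\delta_\gamma$ is a matrix. It is satisfied by exactly $\nu_\gamma\cdot|\mathrm{Aut}(\gamma)|$ tuples, so $\nu_\gamma\geq j$ is expressed by one block.
\end{proof}

\section{Undecidability beyond \UFT{}}

We use the classical tiling problems. An instance is a finite set $\TT$ of square tiles with coloured sides, and adjacent tiles must agree on their common side. Whether $\TT$ tiles $\Z^2$, or equivalently $\N^2$, is $\Pi^0_1$-complete \cite{Ber66}. Whether it tiles some torus $\Z_t^2$ is $\Sigma^0_1$-complete \cite{GK72}.

All our reductions describe a grid that is cut into triangles. Consider a nonempty set of \emph{nodes}, each with a tile from $\TT$ and a \emph{phase} in $\Z_3$. The nodes carry binary relations $E_H,E_V,E_D$ and ternary relations $T_H,T_V$. For $d\in\{H,V\}$, let $\bar d$ be the other direction. A \emph{side} is one of the following six pairs $(T,E)$:
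\[
\begin{array}{ll}
T(x,y,z):=T_d(x,y,z),&\quad E:=E_d;\\
T(x,y,z):=T_d(x,z,y),&\quad E:=E_D;\\
T(x,y,z):=T_d(z,x,y),&\quad E:=E_{\bar d}.
\end{array}
\]
We call the structure a \emph{$\TT$-grid} if the following conditions hold.
\begin{enumerate}\itemsep0pt
\item[(G1)] The phases of each triple in $T_H$ or $T_V$ have the form $j,j+1,j+2$. The relations $E_H$ and $E_V$ raise the phase by $1$, and $E_D$ raises it by $2$.
\item[(G2)] Every node is the first entry of a tuple in each of the five relations. Tiles match horizontally along $E_H$ and vertically along $E_V$.
\item[(G3)] Each of $E_H,E_V,E_D$ is functional.
\item[(G4)] For every side $(T,E)$, if $T(a,b,c)$ then $E(a,b)$.
\end{enumerate}
Conditions (G1) and (G2) are expressible in \UF{}.

A tiling of $\Z^2$ or of $\Z_{3t}^2$ gives a \emph{standard} $\TT$-grid. The node $(i,j)$ has phase $i+j$. The relations $E_H,E_V,E_D$ are the graphs of the translations $H,V,D$ by $(1,0)$, $(0,1)$ and $(1,1)$, and $T_d$ consists of the triples $(a,d(a),D(a))$. In a standard grid, for each side $(T,E)$, every node is the first entry of exactly one $T$-triple.

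\begin{lemma}\label{l:grid}
Suppose that from $\TT$ one can compute a sentence of a logic $\mathcal L$ with two properties: every model of the sentence contains a $\TT$-grid, and every standard $\TT$-grid extends to a model with finitely many new elements. Then satisfiability for $\mathcal L$ is $\Pi^0_1$-hard and finite satisfiability is $\Sigma^0_1$-hard.
\end{lemma}

\begin{proof}
A tiling of $\Z^2$ gives a model. A tiling of $\Z_t^2$ gives one of $\Z_{3t}^2$, and hence a finite model.

Conversely, in any $\TT$-grid the relations $E_H,E_V,E_D$ are the graphs of total functions $H,V,D$. For a node $a$, take a triple $(a,b,c)\in T_d$. By (G4), $b=d(a)$ and $D(a)=c=\bar d(b)$. Using both values of $d$, we see that $H$ and $V$ commute. So the tiles of the nodes $H^iV^j(a)$ form a tiling of $\N^2$. If the grid is finite, choose $t\geq1$ with $H^{2t}=H^t$ and $V^{2t}=V^t$. Then the nodes $H^{t+i}V^{t+j}(a)$ give a tiling of $\Z_t^2$.
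\end{proof}

We first classify the ways of placing counting quantifiers in a block. A \emph{shape} is a finite sequence of nonempty groups of variables, each declared \emph{plain} or \emph{counting}. For a set $\Sigma$ of shapes, $\UF[\Sigma]$ extends \UF{} by the blocks
\[
\exists^{\geq m_1}\bar y_1\cdots\exists^{\geq m_r}\bar y_r\,\psi
\]
that follow a shape in $\Sigma$. Here $\psi$ is a matrix, $m_j=1$ for plain groups, and at most one variable remains free. The counting blocks of \cite{KK14} have groups of size one. A shape is \emph{split} if it has a counting group and at least one other group.

\begin{theorem}\label{t:shapes}
If $\Sigma$ contains no split shape, then satisfiability and finite satisfiability for $\UF[\Sigma]$ are \NEXP-complete. Otherwise they are $\Pi^0_1$-complete and $\Sigma^0_1$-complete, respectively, already for relations of arity three and numbers at most two.
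\end{theorem}

\begin{proof}
Without split shapes, the logic lies between \FOt{} and \UFT{}. In the other case the upper bounds are those of first-order logic.

In a split shape, keep one variable of a counting group and one variable of another group. Force all other variables to equal $x$, and use the number $1$ in all groups but the chosen counting group. This simulates either the prefix $\exists^{\geq2}y\,\exists z$ or the prefix $\exists y\,\exists^{\geq2}z$. We apply Lemma~\ref{l:grid}, representing each binary relation $E(x,y)$ by the facts $E(x,y,y)$ of a ternary symbol. Only (G3) and (G4) remain to be enforced.

The first prefix is the one used in \cite{KK14}. With it we state, for each side $(T,E)$,
\[
\forall x\,\neg\exists^{\geq2}y\,\exists z\,\bigl(T(x,y,z)\vee(z=y\wedge E(x,y,z))\bigr).
\]
Since every node has an $E$-successor, this gives both (G3) and (G4).

With the second prefix we state, for each side $(T,E)$,
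\begin{gather*}
\forall x\,\neg\exists y\,\exists^{\geq2}z\,E(x,z,z),\\
\forall x\,\neg\exists y\,\exists^{\geq2}z\,\bigl(T(x,y,z)\vee(z=y\wedge\neg E(x,y,z))\bigr).
\end{gather*}
The first sentence is (G3). If $T(a,b,c)$ holds, then $b\neq c$ by (G1). Were $E(a,b,b)$ false, both $b$ and $c$ would be values for $z$ in the second sentence. This gives (G4).

All these sentences hold in the standard grids.
\end{proof}

The theorem is unchanged if counting groups may also carry $\exists^{\leq m}$ and $\exists^{=m}$. On a shape that is not split, these quantifiers are Boolean combinations of blocks of \UFT{}.

We now turn to arbitrary quantifiers. The idea is that a quantifier which is not separable can detect an overlap between two pieces, and one such overlap is enough to enforce (G4). No definability assumption is needed here.

\begin{proposition}\label{p:nonseparable}
If $Q$ is not separable, then satisfiability for $\UFT(Q)$ is $\Pi^0_1$-hard and finite satisfiability is $\Sigma^0_1$-hard.
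\end{proposition}

\begin{proof}
Let $Q$ have width $k$. Since negation is available, we may replace $Q$ by its complement and assume that some finite $G$ satisfies $G\in Q$ and $G^\circ\notin Q$. Keeping $G^\circ$ fixed up to isomorphism, choose such a $G$ with a field of largest size. Then
\begin{equation}\label{e:maximal}
G'\notin Q\quad\text{whenever }(G')^\circ\cong G^\circ\text{ and $G'$ has a larger field than $G$.}
\end{equation}
As $G\not\cong G^\circ$, two different pieces $G_{B_1}$ and $G_{B_2}$ have overlapping fields. Pick $g\in B_1\cap B_2$. After exchanging the indices if necessary, pick $g'\in B_2\setminus B_1$.

Each element of the field of $G$ other than $g$ and $g'$ will be a \emph{constant}, represented by a unary predicate with exactly one element. We require the constants to be distinct, and all other elements to be nodes. The symbols $E_H,E_V,E_D$ receive extra argument places for the constants in $B_1\setminus\{g\}$. The symbols $T_H,T_V$ receive extra places for those in $B_2\setminus\{g,g'\}$. We require every fact to have these constants in the extra places and nodes in the others. These requirements, together with (G1) and (G2), are expressible in \UF{}.

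Fix a side $(T,E)$. By (G1), there are $\delta\neq\delta'$ in $\Z_3$ such that each $T$-triple has phases of the form $j,j+\delta,j+\delta'$, and $E$ raises the phase by $\delta$. For each piece $G_B$ we use a relation $R_B(x,h)$, in which a tuple of $|B|$ arguments lists the values of a map $h$ with domain $B$. Up to the order of arguments, $R_{B_1}$ is $E$, with $h(g)$ in the place of $y$. Likewise $R_{B_2}$ is $T$, with $h(g)$ and $h(g')$ in the places of $y$ and $z$. The other relations $R_B$, and a relation $W$ of arity $k+1$, are fresh for this side. We state the following.
\begin{enumerate}
\item If $R_B(x,h)$, then $x$ is a node, say of phase $j$, and $h$ sends every constant to its interpretation. Where defined, $h(g)$ and $h(g')$ are nodes of phases $j+\delta$ and $j+\delta'$. In particular, $h$ is injective.
\item For each $B$, every node $x$ has exactly one $h$ with $R_B(x,h)$.
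\item $W(x,\bar y)$ holds iff $\bar y\in h(G_B)$ for some $B$ and $h$ with $R_B(x,h)$.
\item Every node $x$ satisfies $Q\bar y\,W(x,\bar y)$.
\end{enumerate}
The first condition is in \UF{} and the second is in \UFT{}. For the third we write, for each surjection $\pi\colon[1,k]\to[1,r]$,
\[
\forall x\,\bar u\,\Bigl(\diff(\bar u)\to\bigl(W(x,\bar u_\pi)\leftrightarrow\textstyle\bigvee R_B(x,h)\bigr)\Bigr).
\]
The disjunction ranges over the pieces $G_B$ and the bijections $h\colon B\to\{u_1,\ldots,u_r\}$ with $\bar u_\pi\in h(G_B)$. Every relational atom here has the variables $x,u_1,\ldots,u_r$, so the sentence is in \UF{}.

Consider a model of these conditions for all six sides. Condition 2 for $B_1$ gives (G3). To verify (G4), fix a side and a node $a$ of phase $j$. Let $h_B$ be the unique map with $R_B(a,h_B)$, and put
\[
G'=\{\bar b:W(a,\bar b)\}=\textstyle\bigcup_Bh_B(G_B).
\]
Define a map $\rho$ from the field of $G'$ to that of $G$. It sends each constant to its name, the nodes of phase $j+\delta$ to $g$, and the nodes of phase $j+\delta'$ to $g'$. Then $\rho\circ h_B$ is the identity on $B$. So $\rho$ is onto, and the sets $h_B(B)$ are pairwise different. The pieces of $G'$ are therefore exactly the relations $h_B(G_B)$, and $(G')^\circ\cong G^\circ$. Since $G'\in Q$, property (\ref{e:maximal}) shows that $\rho$ is injective. Hence $h_{B_1}(g)=h_{B_2}(g)$. This says that the unique $T$-triple $(a,b,c)$ satisfies $E(a,b)$.

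Conversely, take a standard grid and add the constants. For a side $(T,E)$ and a node $a$, let $(a,b,c)$ be the $T$-triple that starts at $a$. Let $h$ send $g$ to $b$, $g'$ to $c$, and the constants to their interpretations. Make $R_B(a,\cdot)$ true exactly for the restriction of $h$ to $B$. For $B_1$ and $B_2$ this agrees with $E$ and $T$. Define $W$ by condition 3. Then $\{\bar b:W(a,\bar b)\}=h(G)\cong G$, so condition 4 holds. Lemma~\ref{l:grid} now applies.
\end{proof}

Combining the two propositions on quantifiers gives the maximality of \UFT{}.

\begin{theorem}\label{t:max}
Let $Q$ be a first-order definable, domain-independent quantifier. Exactly one of the following holds.
\begin{enumerate}
\item The quantifier $Q$ is separable. Over finite structures $\UFT(Q)$ has the same expressive power as \UFT{}, and its finite satisfiability problem is \NEXP-complete.
\item The quantifier $Q$ is not separable. Satisfiability for $\UFT(Q)$ is $\Pi^0_1$-complete and finite satisfiability is $\Sigma^0_1$-complete.
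\end{enumerate}
\end{theorem}

\begin{proof}
In the first case, name all blocks by fresh unary predicates as in Proposition~\ref{p:nf}, and translate each $Q$-block by Proposition~\ref{p:separable}. For fixed $Q$ this takes polynomial time, so Theorem~\ref{t:main} applies. In the second case, hardness is Proposition~\ref{p:nonseparable}. The upper bounds hold because $\UFT(Q)$ translates effectively into first-order logic.
\end{proof}

\end{document}
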